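\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ddd}{\mathfrak{d}}
\newcommand{\lav}{\mathfrak{l}}
\newcommand{\Meager}{\mathcal{M}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Baire}{\omega^{\omega}}
\newcommand{\Cantor}{2^{\omega}}
\newcommand{\PIF}{\Pi F}
\newcommand{\NA}{\mathcal{NA}}
\newcommand{\MA}{\mathcal{MA}}
\newcommand{\EM}{\langle\mathcal{E},\mathcal{M}\rangle}
\newcommand{\Estar}{\mathcal{E}^{*}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\SMZ}{\mathcal{SMZ}}
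\newcommand{\BC}{\mathrm{BC}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cof}{\mathrm{cof}}

\title[Slalom numbers and the dual Borel conjecture]{Slalom numbers, translations of measure zero sets and the dual Borel conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cie\'slak bounded $\non(\Estar)$, the transitive covering number of the $\sigma$-ideal generated by closed null sets, by the supremum $\lav$ of the slalom numbers associated with the Laver property. We replace this supremum by a minimum $\lav_0$, which is consistently smaller. Our main result is that $\lav_0=\omega_1$ implies the existence of an uncountable strongly meager subgroup of $\Cantor$. Hence the dual Borel conjecture fails in every extension of a model of CH that has the Laver property, and in particular in the Laver, Mathias and Miller models. This answers questions of Judah and Shelah, of Goldstern, Kellner, Shelah and Wohofsky, and of Cie\'slak. We also prove that $\add^{*}_{t}(\E)=\add(\Meager)$ and $\cof^{*}_{t}(\E)=\cof(\Meager)$.
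\end{abstract}
\maketitle

\section{Introduction}
We regard $\Cantor$ as a compact group under coordinatewise addition modulo $2$. We write $\Meager$ for the meager sets, $\Null$ for the null sets, and $\E$ for the sets that can be covered by countably many closed null sets.

\begin{definition}
For $\sigma$-ideals $\I\subseteq\J$ on $\Cantor$ put
\begin{itemize}
\item[--] $\I^{*}=\{X\subseteq\Cantor: X+A\neq\Cantor$ for all $A\in\I\}$,
\item[--] $\langle\I,\J\rangle=\{X\subseteq\Cantor: X+A\in\J$ for all $A\in\I\}$.
\end{itemize}
For a class $\mathcal X$ of sets of reals, $\non(\mathcal X)$ is the least size of a set outside $\mathcal X$, and $\BC(\mathcal X)$ says that all members of $\mathcal X$ are countable.
\end{definition}

The classes $\NA=\langle\Null,\Null\rangle$, $\MA=\langle\Meager,\Meager\rangle$, $\SMZ=\Meager^{*}$ and $\SM=\Null^{*}$ consist of the null-additive, meager-additive, strong measure zero and strongly meager sets. Strongly meager subsets of other locally compact abelian groups are defined in the same way. The arrows below are inclusions; see \cite{Cieslak} for references.
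\[
\begin{array}{ccccc}
\SM&\longrightarrow&\EM&\longrightarrow&\Estar\\[2pt]
\uparrow&&\uparrow&&\uparrow\\[2pt]
\NA&\longrightarrow&\MA&\longrightarrow&\SMZ
\end{array}
\]

The Borel conjecture $\BC(\SMZ)$ holds in the Laver model \cite{Laver}, and the dual Borel conjecture $\BC(\SM)$ holds in the Cohen model \cite{Carlson}. Goldstern, Kellner, Shelah and Wohofsky \cite{GKSW} obtained both in one model. They left open whether the Laver model already satisfies $\BC(\SM)$, and even whether one Laver real makes every old uncountable set fail to be strongly meager. As recalled in \cite{Cieslak}, the problem for the Laver and Miller models goes back to Judah and Shelah \cite{JS}. The closest earlier results are the following three.

\begin{theorem}(Bartoszy\'nski; \cite{Bart})\label{Bart}
If $\bbb=\omega_1$, then $\BC(\MA)$ fails. If $\ddd=\omega_1$, then $\BC(\NA)$ fails.
\end{theorem}

\begin{theorem}(Bartoszy\'nski, Shelah; \cite{BS03})\label{BS}
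The Laver model has no strongly meager set of size $\omega_2$.
\end{theorem}

\begin{theorem}(Cie\'slak; \cite[Theorem 2.14]{Cieslak})\label{CMiller}
The Miller model satisfies $\BC(\NA)$ and $\neg\BC(\MA)$.
\end{theorem}

\subsection{Slalom numbers}
A \emph{pair} $(F,b)$ will always consist of functions in $\Baire$ with $1\leq b\leq F$ and $b\to\infty$. Let $\PIF=\prod_nF(n)$. An $(F,b)$-\emph{slalom} is a sequence $S$ with $S(n)\subseteq F(n)$ and $|S(n)|\leq b(n)$. We write $x\in^{*}S$ if $x(n)\in S(n)$ for almost all $n$. Let $\ddd_{F,b}$ be the least size of a family of $(F,b)$-slaloms such that every $x\in\PIF$ satisfies $x\in^{*}S$ for some $S$ in the family. This number does not increase if we decrease $F$, or if we restrict both functions to an infinite set.

\begin{definition}
Let $\exp_0(t)=t$ and $\exp_{k+1}(t)=2^{\exp_k(t)}$. A pair $(F,b)$ is \emph{wide} if for every $k$ there are infinitely many $n$ with $F(n)\geq\exp_k(b(n))$. Put
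\[
\lav=\sup\{\ddd_{F,b}:(F,b)\text{ is a pair}\},\qquad
\lav_0=\min\{\ddd_{F,b}:(F,b)\text{ is wide}\}.
\]
\end{definition}

A forcing extension $\mathbb V'$ of $\mathbb V$ has the \emph{Laver property} if for every $F\in\Baire\cap\mathbb V$ and every $x\in\PIF\cap\mathbb V'$ there is $S\in\mathbb V$ with $|S(n)|\leq2^n$ and $x\in^{*}S$. The associated cardinal $\lav$ was studied by Kada \cite{Kada}, and satisfies $\cof(\Null)=\max\{\ddd,\lav\}$. Building on work of Bartoszy\'nski and Judah \cite{BJ94} and of Elekes and Stepr\=ans \cite{ES}, Cie\'slak gave the following estimate.

\begin{theorem}(Cie\'slak; \cite[Theorem 4.6]{Cieslak})\label{CMain}
\[
\min\Bigl\{\ddd_{F,b}:\sum_n\frac{b(n)}{F(n)}<\infty\Bigr\}\leq\non(\Estar)\leq\lav.
\]
\end{theorem}

We strengthen Theorems \ref{CMiller} and \ref{CMain}. The results are arranged as follows.
\begin{itemize}
\item[--] In Section \ref{SecUnif} we show that $\non(\Estar)\leq\lav_0$ and that $\lav_0<\lav$ is consistent. So the equality $\non(\Estar)=\lav$, asked about in \cite[Question 4.9]{Cieslak}, is not provable. We do not improve the lower bound, and the exact value of $\non(\Estar)$ remains open.
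\item[--] Section \ref{SecMain} contains the main result, Theorem \ref{Main}: \emph{if $\lav_0=\omega_1$, then $\Cantor$ has an uncountable strongly meager subgroup.}
\item[--] In Section \ref{SecModels} we deduce that $\BC(\SM)$ fails in the Laver, Mathias and Miller models. This decides all six Borel conjectures in each of them and answers every part of \cite[Question 2.18]{Cieslak}.
\item[--] In Section \ref{SecTrans} we compute $\add^{*}_{t}(\E)$ and $\cof^{*}_{t}(\E)$, answering \cite[Question 4.14]{Cieslak}.
\end{itemize}
For standard facts on cardinal invariants and forcing we refer to \cite{BJ}.

\section{Uniformity of $\Estar$}\label{SecUnif}
We follow the scheme of \cite{BJ94} and \cite{ES}, which is to find one null set containing a translate of every slalom. What matters here is that this can be done for slaloms of arbitrarily fast growing width. The finite ingredient is a standard random construction; see \cite{Abert} and \cite{ABS} for sets of this kind in finite groups.

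\begin{lemma}\label{Universal}
If $r$ is large enough, then some $A\subseteq\mathbb Z_2^r$ with $|A|\leq\frac78\cdot2^r$ contains a translate of every subset of $\mathbb Z_2^r$ of size at most $r$.
\end{lemma}
\begin{proof}
Put each point into $A$ independently with probability $3/4$. Let $|Y|=r$. For each $t$ there are at most $r^2$ elements $t'$ such that $Y+t'$ meets $Y+t$. Hence $Y$ has at least $2^r/r^2$ pairwise disjoint translates. The probability that $A$ contains none of them is at most
\[
\bigl(1-(3/4)^r\bigr)^{2^r/r^2}\leq e^{-(3/2)^r/r^2}.
\]
There are at most $2^{r^2}$ sets $Y$, so for large $r$ the probability that this happens for some $Y$ is less than $1/7$. By Markov's inequality, $|A|>\frac78\cdot2^r$ has probability at most $6/7$.
\end{proof}

\begin{theorem}\label{Upper}
If $(F,b)$ is a pair and $F(n)\geq2^{b(n)}$ for infinitely many $n$, then $\non(\Estar)\leq\ddd_{F,b}$. In particular, $\non(\Estar)\leq\lav_0$.
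\end{theorem}
\begin{proof}
After passing to a subsequence and decreasing $F$, we may assume that $F=2^b$ and that Lemma \ref{Universal} applies to every $b(n)$. Take an interval partition $(I_n)_{n\in\omega}$ with $|I_n|=b(n)$, and identify $F(n)$ with $2^{I_n}$. Let $A_n\subseteq2^{I_n}$ be given by the lemma. Then
\[
E=\{x\in\Cantor:\forall^\infty n\ \ x|_{I_n}\in A_n\}\in\E.
\]
For an $(F,b)$-slalom $S$ choose $t_S\in\Cantor$ with $S(n)+t_S|_{I_n}\subseteq A_n$ for all $n$. If $x|_{I_n}\in S(n)$ for almost all $n$, then $x\in E+t_S$. Thus $\ddd_{F,b}$ translates of $E$ cover $\Cantor$.
\end{proof}

To compare the bounds we use the following special case of a theorem of Goldstern and Shelah. They require $x(n)\in S(n)$ for all $n$. This gives the same cardinals, as one can close a family under finite modifications.

\begin{theorem}(Goldstern, Shelah; \cite[Theorem 3.1 and Remark 3.2]{GS})\label{GS}
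Assume CH. Let $n_0^-<n_0^+<n_1^-<n_1^+<\dots$, where each term is sufficiently large compared with the preceding ones. Suppose that
\[
n_k^-\leq g'(k)<f'(k)<g(k)<f(k)\leq n_k^+
\]
for all $k$, that $f'/g\to0$, and that both $\log(f/g)/\log n^-$ and $\log(f'/g')/\log n^-$ tend to infinity. Then some proper cardinal preserving forcing makes $\ddd_{f,g}=\omega_1$ and $\ddd_{f',g'}=\omega_2$.
\end{theorem}

It follows that $\lav_0$ can be smaller than $\lav$, and even smaller than a slalom number fixed in advance.

\begin{corollary}\label{Strict}
Assume CH, and let $(F,b)$ be a pair with $F/b\to\infty$. In some cardinal preserving extension,
\[
\non(\Estar)=\lav_0=\omega_1<\ddd_{F,b}\leq\lav.
\]
\end{corollary}
\begin{proof}
Given $n_k^-$, choose $i_k$ above all earlier $i_j$ such that $b(i_k)\geq n_k^-$ and $F(i_k)/b(i_k)\geq(n_k^-)^{k+1}$. Put
\[
g'(k)=b(i_k),\quad f'(k)=F(i_k),\quad g(k)=f'(k)^2,\quad f(k)=\exp_{k+1}(g(k)).
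\]
Then choose $n_k^+\geq f(k)$ and $n_{k+1}^-$ as large as required. The pair $(f,g)$ is wide, and $\ddd_{f',g'}\leq\ddd_{F,b}$ holds in every extension. Now apply Theorems \ref{GS} and \ref{Upper}.
\end{proof}

\section{An uncountable strongly meager group}\label{SecMain}
In this section we identify $\Cantor$ with $\mathcal P(\omega)$. Fix an infinite compact metrizable abelian group $G$ with Haar probability measure $\mu$. Fix also a continuous injection $\pi:\mathcal P(\omega)\to G$ such that
\[
\pi(x\cup y)=\pi(x)+\pi(y)\quad\text{whenever }x\cap y=\emptyset.
\]
For $G=\Cantor$ we take the identity. In general, take an invariant metric $\rho$ and nonzero $g_i\in G$ with $\rho(g_{i+1},0)\leq\rho(g_i,0)/3$, and let $\pi(x)=\sum_{i\in x}g_i$.

Our hypothesis allows $\cof(\Null)>\omega_1$, so we cannot treat the null sets one at a time. Instead we record only which finite intersections of translates of a compact set have large measure. This record is a bounded function, and so it is caught by one of $\omega_1$ slaloms. We then treat the slaloms one at a time. Choosing points along a decreasing $\omega_1$-sequence is a classical way to build small sets (see \cite{GM} and \cite{Bart}), and norms on finite sets are used much as in \cite{GS}.

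\subsection{Cubes}
\begin{definition}
Let $I\subseteq\omega$ be finite. A \emph{cube in $I$} is the family $W$ of all unions, including the empty one, formed from some pairwise disjoint nonempty subsets of $I$. These subsets are the \emph{atoms} of $W$, and $\dim W$ is their number. For $A\subseteq G$ put
\[
A[W]=\{z\in G: z+\pi(w)\in A\text{ for all }w\in W\}.
\]
\end{definition}
Note that $A[W]\subseteq A$, and that $A[W]$ is compact if $A$ is. If $W'\subseteq W$ are cubes, then $A[W]\subseteq A[W']$.

The next lemma is a measure version of Szemer\'edi's cube lemma \cite{Sz}, proved by iterating Poincar\'e's recurrence argument. Put $h(n)=n^{n4^n}$.

\begin{lemma}\label{Cube}
Let $n\geq2$, and let $\A$ be a family of at most $n$ compact subsets of $G$, each of measure at least $1/n$. Every cube $W$ with $\dim W\geq h(n)$ contains a cube $W'$ of dimension $n$ such that $\mu(A[W'])\geq1/h(n)$ for all $A\in\A$.
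\end{lemma}
\begin{proof}
We may assume that $\A\neq\emptyset$. Let $t_0=n^n$ and $t_{i+1}=4t_i^2$. By induction, $\sum_{j<i}2t_j\leq t_i\leq t_0^{4^i}$. In particular $\sum_{i<n}2t_i\leq t_n\leq h(n)$.

Let $\nu$ be the product measure on $G^{\A}$, and let $G$ act on $G^{\A}$ by diagonal translations. The set $B_0=\prod_{A\in\A}A$ has measure at least $1/t_0$. Suppose that $i<n$ and $\nu(B_i)\geq1/t_i$. Take $2t_i$ atoms $a_1,\dots,a_{2t_i}$ of $W$ that have not been taken before, and consider the sets
\[
B_i-\pi(a_1\cup\dots\cup a_j),\qquad 1\leq j\leq2t_i.
\]
If all their pairwise intersections had measure less than $1/t_{i+1}$, their union would have measure at least $2-\binom{2t_i}{2}/t_{i+1}>1$. So the sets with some indices $j<j'$ meet in measure at least $1/t_{i+1}$. Put
\[
u_i=a_{j+1}\cup\dots\cup a_{j'},\qquad B_{i+1}=B_i\cap(B_i-\pi(u_i)).
\]
By invariance, $\nu(B_{i+1})\geq1/t_{i+1}$.

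Let $W'$ be the cube with atoms $u_0,\dots,u_{n-1}$. Then $B_n=\prod_{A\in\A}A[W']$, so every factor has measure at least $1/t_n\geq1/h(n)$.
\end{proof}

\subsection{Types and towers}
Fix a wide pair $(F,b)$. We define recursively an interval partition $(I_m)_{m\in\omega}$, an increasing sequence $(n_m)_{m\in\omega}$ and numbers $k_m,p_m$. Suppose that $I_l$ is defined for $l<m$, and let $c_l$ be the number of cubes in $I_l$. Put $k_0=2$, $k_m=2|I_{m-1}|$ for $m>0$, and
\[
p_m=k_m\,(m+1)^{m+1}\prod_{l<m}(2c_l).
\]
Write $h^j$ for the $j$-th iterate of $h$. On the positive integers, the function $t\mapsto\exp_3(h^{m+1}(p_mt))$ is bounded by some $\exp_k$. As $(F,b)$ is wide, we can choose $n_m$ above all earlier $n_l$ with
\[
F(n_m)\geq\exp_3\bigl(h^{m+1}(p_m\,b(n_m))\bigr).
\]
Put $d_{m,j}=h^j(p_m\,b(n_m))$, and let $I_m$ be the next interval of length $d_{m,m+1}$.

\begin{definition}
A family $\A$ is \emph{$m$-admissible} if it consists of at most $p_m$ compact subsets of $G$, each of measure at least $1/k_m$. An \emph{$m$-type} is a set of the form
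\[
T_m(\A)=\{W: W\text{ is a cube in }I_m\text{ and }\mu(A[W])\geq2/k_{m+1}\text{ for all }A\in\A\},
\]
where $\A$ is $m$-admissible. A \emph{type slalom} is a sequence $S$ such that $S(m)$ is a set of at most $b(n_m)$ many $m$-types.
\end{definition}

Every type is closed under passing to subcubes. An $m$-type is a subset of $\mathcal P(\mathcal P(I_m))$, so
\begin{equation}\label{few}
\text{the number of $m$-types is at most }\exp_3(|I_m|)\leq F(n_m).
\end{equation}

For a cube $W$ in $I_m$ with $\dim W\geq d_{m,0}$, let $\|W\|$ be the largest $j$ with $\dim W\geq d_{m,j}$. Thus $\|W\|\leq m+1=\|\mathcal P(I_m)\|$. Let $\mathbb W$ be the set of all sequences $\bar W=(W_m)_{m\in\omega}$ of such cubes with $\|W_m\|\to\infty$. We write $\bar W'\leq^{*}\bar W$ if $W'_m\subseteq W_m$ for almost all $m$.

\begin{lemma}\label{Step}
The following hold.
\begin{itemize}
\item[(a)] For every $\bar W\in\mathbb W$ and every type slalom $S$ there is $\bar W'\leq^{*}\bar W$ in $\mathbb W$ such that, for almost all $m$, the cube $W'_m$ belongs to every type in $S(m)$.
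\item[(b)] Every $\leq^{*}$-decreasing sequence $(\bar W^i)_{i\in\omega}$ in $\mathbb W$ has a lower bound in $\mathbb W$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $\|W_m\|=0$, let $W'_m=W_m$. This case occurs finitely often. Otherwise let $\|W_m\|=j+1$. For each type in $S(m)$ choose an $m$-admissible family that defines it, and let $\A$ be the union of these families. Then $|\A|\leq p_m\,b(n_m)\leq d_{m,j}$, and every member of $\A$ has measure at least $1/k_m\geq1/d_{m,j}$. Lemma \ref{Cube} with $n=d_{m,j}$ gives a cube $W'_m\subseteq W_m$ with $\|W'_m\|=j$ and
\[
\mu(A[W'_m])\geq\frac1{d_{m,j+1}}\geq\frac1{|I_m|}=\frac2{k_{m+1}}\qquad\text{for all }A\in\A.
\]

(b) Choose $m_0<m_1<\dots$ such that for $m\geq m_i$ we have $W^i_m\subseteq\dots\subseteq W^0_m$ and $\|W^i_m\|\geq i$. Put $W_m=W^i_m$ for $m_i\leq m<m_{i+1}$, and $W_m=W^0_m$ for $m<m_0$.
\end{proof}

\begin{definition}
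A \emph{generic tower} is a $\leq^{*}$-decreasing sequence $(\bar W^\alpha)_{\alpha<\omega_1}$ in $\mathbb W$ with the following property. Whenever $T_m$ is an $m$-type for each $m$, there is $\alpha<\omega_1$ such that $W^\alpha_m\in T_m$ for almost all $m$.
\end{definition}

\begin{lemma}\label{Tower}
If $\ddd_{F,b}=\omega_1$, then there is a generic tower.
\end{lemma}
\begin{proof}
By \eqref{few} we can code the $m$-types by elements of $F(n_m)$. Restrict the slaloms witnessing $\ddd_{F,b}=\omega_1$ to $\{n_m:m\in\omega\}$, and discard the values that are not codes. We get type slaloms $S_\alpha$, $\alpha<\omega_1$, such that every sequence of types $(T_m)_{m}$ satisfies $(T_m)_m\in^{*}S_\alpha$ for some $\alpha$. Start with $W^0_m=\mathcal P(I_m)$. Obtain $\bar W^{\alpha+1}$ from $\bar W^\alpha$ and $S_\alpha$ by Lemma \ref{Step}(a), and use Lemma \ref{Step}(b) at limit stages.
\end{proof}

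\subsection{Translating a tower away from a null set}
We will pick one point from each level of a generic tower. A single translation has to work both for a tail of these points and for the countably many earlier ones. The closure argument in the next proof achieves this.

\begin{lemma}\label{Translate}
Let $(\bar W^\alpha)_{\alpha<\omega_1}$ be a generic tower. For $\alpha<\omega_1$ let $x_\alpha\subseteq\omega$ satisfy $x_\alpha\cap I_m\in W^\alpha_m$ for all $m$. Then $X=\{\pi(x_\alpha):\alpha<\omega_1\}$ is strongly meager in $G$. If $G=\Cantor$, then so is the group generated by $X$.
\end{lemma}
\begin{proof}
Let $N\subseteq G$ be null. We will find $z$ with $(z+X)\cap N=\emptyset$. This suffices, since it gives $-z\notin X+(-N)$, and $-N$ is an arbitrary null set.

For $\alpha<\omega_1$ let $\Gamma_\alpha$ be the countable group generated by
\[
\{\pi(a):a\subseteq\omega\text{ is finite}\}\cup\{\pi(x_\beta):\beta<\alpha\}.
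\]
The set $N+\Gamma_\alpha$ is null. So for every $m$ there is a compact set
\[
K^\alpha_m\subseteq G\setminus(N+\Gamma_\alpha)\quad\text{with}\quad\mu(K^\alpha_m)\geq1-1/k_m.
\]
For a finite nonempty $s\subseteq\omega_1$ define finite families of compact sets by $\K^s_0=\{K^\alpha_0:\alpha\in s\}$ and
\begin{align*}
\K^s_{m+1}={}&\{K^\alpha_{m+1}:\alpha\in s\}\\
&\cup\{K^\alpha_{m+1}\cap A[W]:\alpha\in s,\ A\in\K^s_m,\ W\text{ is a cube in }I_m\}.
\end{align*}
These families increase with $s$. Let $\A^s_m=\{A\in\K^s_m:\mu(A)\geq1/k_m\}$.

\begin{claim}\label{Closure}
There is a limit ordinal $\delta<\omega_1$ such that for every finite nonempty $s\subseteq\delta$ and almost all $m$,
\begin{equation}\label{good}
\mu(A[W^\delta_m])\geq2/k_{m+1}\quad\text{for all }A\in\A^s_m.
\end{equation}
\end{claim}
\begin{proof}
We have $|\K^s_{m+1}|\leq2|s|\,c_m|\K^s_m|$, and hence $|\K^s_m|\leq|s|^{m+1}\prod_{l<m}(2c_l)$. So $\A^s_m$ is $m$-admissible for $m\geq|s|$. As the tower is generic, there is $\beta(s)<\omega_1$ such that $W^{\beta(s)}_m\in T_m(\A^s_m)$ for almost all $m$. Let $\delta>0$ be a countable limit ordinal with $\beta(s)<\delta$ for all finite nonempty $s\subseteq\delta$. For such $s$ we have $\bar W^\delta\leq^{*}\bar W^{\beta(s)}$, and types are closed under passing to subcubes.
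\end{proof}

Fix such a $\delta$. Write $W_m=W^\delta_m$, and let
\[
P=\{x\subseteq\omega:\forall^\infty m\ \ x\cap I_m\in W_m\}.
\]

\begin{claim}\label{Point}
There is $z\in G$ such that $z+\pi[P]+\Gamma_\delta$ is disjoint from $N$.
\end{claim}
\begin{proof}
Let $\alpha_0<\alpha_1<\dots$ be cofinal in $\delta$, and put $s_i=\{\alpha_0,\dots,\alpha_i\}$. Choose $m_0<m_1<\dots$ such that \eqref{good} holds for $s=s_i$ and all $m\geq m_i$. For $m\geq m_0$ let $i(m)$ be the $i$ with $m_i\leq m<m_{i+1}$. Define
\[
A_{m_0}=K^{\alpha_0}_{m_0},\qquad A_{m+1}=K^{\alpha_{i(m+1)}}_{m+1}\cap A_m[W_m]\quad(m\geq m_0).
\]
We check by induction that $A_m\in\A^{s_{i(m)}}_m$. For $m=m_0$ this holds because $1-1/k_{m_0}\geq1/k_{m_0}$. If it holds for $m$, then $A_{m+1}\in\K^{s_{i(m+1)}}_{m+1}$ by definition, and \eqref{good} gives
\[
\mu(A_{m+1})\geq\frac2{k_{m+1}}-\frac1{k_{m+1}}=\frac1{k_{m+1}}.
\]
The sets $A_m$ are therefore nonempty, compact and decreasing. Let $z$ be a point of their intersection.

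Let $x\in P$ and $\gamma\in\Gamma_\delta$. Choose $i$ so large that $\gamma\in\Gamma_{\alpha_i}$ and $x\cap I_m\in W_m$ for all $m\geq m_i$. For these $m$ we have $A_{m+1}+\pi(x\cap I_m)\subseteq A_m$. Starting from $z\in A_l$ and descending, we obtain
\[
z+\pi\Bigl(x\cap\bigcup_{m_i\leq m<l}I_m\Bigr)\in A_{m_i}\qquad\text{for every }l>m_i.
\]
Let $x'=x\cap\bigcup_{m\geq m_i}I_m$. As $\pi$ is continuous and $A_{m_i}$ is closed,
\[
z+\pi(x')\in A_{m_i}\subseteq K^{\alpha_i}_{m_i}\subseteq G\setminus(N+\Gamma_{\alpha_i}).
\]
The set $x\setminus x'$ is finite, so $\pi(x\setminus x')+\gamma\in\Gamma_{\alpha_i}$. Hence $z+\pi(x)+\gamma\notin N$.
\end{proof}

It remains to see that $X\subseteq\pi[P]+\Gamma_\delta$. If $\alpha<\delta$, then $\pi(x_\alpha)\in\Gamma_\delta$, and $\emptyset\in P$. If $\alpha\geq\delta$, then $\bar W^\alpha\leq^{*}\bar W^\delta$, so $x_\alpha\in P$.

Finally, let $G=\Cantor$, so that $\pi$ is the identity. Cubes are closed under symmetric difference, so $P+\Gamma_\delta$ is a group. It therefore contains the group generated by $X$, and the same $z$ works for that group.
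\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{Main}
Assume that $\lav_0=\omega_1$. Then $\Cantor$ has an uncountable strongly meager subgroup. Moreover, the real line and every infinite compact metrizable abelian group contain an uncountable strongly meager set.
\end{theorem}
\begin{proof}
Fix a wide pair with $\ddd_{F,b}=\omega_1$, and take a generic tower from Lemma \ref{Tower}. Each product $\prod_mW^\alpha_m$ is uncountable, so the points $x_\alpha$ in Lemma \ref{Translate} can be chosen pairwise distinct. Since $\pi$ is injective, this proves the assertions about compact groups.

For the real line, let $q:\mathbb R\to\mathbb R/\mathbb Z$ be the quotient map, and let $X\subseteq\mathbb R/\mathbb Z$ be uncountable and strongly meager. If $N\subseteq\mathbb R$ is null, then so is $q[N]$. Thus $X+q[N]\neq\mathbb R/\mathbb Z$, and so $q^{-1}[X]+N\neq\mathbb R$.
\end{proof}

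Recall that $\cof(\Null)=\max\{\ddd,\lav\}$. By Theorem \ref{Bart}, the dual Borel conjecture requires the first of these two cardinals to exceed $\omega_1$. Theorem \ref{Main} shows that it requires the same of the second.

\section{Borel conjectures in models with the Laver property}\label{SecModels}
By \cite[Corollary 4.8]{Cieslak}, the set of all ground model reals is not in $\Estar$ in an extension with the Laver property. Under CH, one of its uncountable subgroups nevertheless stays strongly meager in all such extensions.

\begin{theorem}\label{Preserved}
Assume that $\mathbb V$ satisfies CH. There is a subgroup of $\Cantor$ in $\mathbb V$ which is uncountable and strongly meager in every forcing extension of $\mathbb V$ with the Laver property.
\end{theorem}
\begin{proof}
Use $G=\Cantor$ and the wide pair $b(n)=2^n$, $F(n)=\exp_n(2^n)$. In $\mathbb V$, carry out the construction of Lemma \ref{Tower} with an enumeration of all type slaloms, and choose distinct points $x_\alpha$ as in Lemma \ref{Translate}.

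Let $\mathbb V'$ be an extension with the Laver property. Every element of $\PIF\cap\mathbb V'$ is caught by one of the $\omega_1^{\mathbb V}$ many $(F,b)$-slaloms of $\mathbb V$. Countably many slaloms cannot do this, so $\omega_1$ is preserved. Being an $m$-type is a $\Sigma^1_1$ property of a finite object, since $\mu(A)$ and $\mu(A[W])$ are Borel functions of the compact set $A$. Thus $\mathbb V$ and $\mathbb V'$ have the same $m$-types. By \eqref{few} and the Laver property, every sequence of types in $\mathbb V'$ is caught by a type slalom from $\mathbb V$. So the tower is still generic in $\mathbb V'$, and Lemma \ref{Translate} applies there.
\end{proof}

In particular, over a model of CH, some old uncountable set is still strongly meager after one Laver real is added. This settles the question from \cite{GKSW} about a single Laver real.

The Laver, Mathias and Miller models are obtained from a model of CH by countable support iterations of length $\omega_2$, and these extensions have the Laver property (see \cite{BJ}).

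\begin{theorem}\label{Models}
The dual Borel conjecture fails in the Laver, Mathias and Miller models. More precisely:
\begin{itemize}
\item[--] In the Miller model $\BC(\NA)$ holds, and each of $\MA$, $\SMZ$, $\SM$, $\EM$ and $\Estar$ has an uncountable member.
\item[--] In the Laver and Mathias models $\BC(\NA)$, $\BC(\MA)$ and $\BC(\SMZ)$ hold, and each of $\SM$, $\EM$ and $\Estar$ has an uncountable member.
\end{itemize}
\end{theorem}
\begin{proof}
In all three models Theorem \ref{Preserved} gives an uncountable member of $\SM\subseteq\EM\subseteq\Estar$. The rest follows from $\NA\subseteq\MA\subseteq\SMZ$, from Theorem \ref{CMiller}, and from the Borel conjecture in the Laver and Mathias models (see \cite{Laver} and \cite{BJ}).
\end{proof}

The Laver model also shows that the conclusion of Theorem \ref{Main} is sharp in two respects. The set cannot be required to have strong measure zero, and by Theorem \ref{BS} it cannot be required to have size continuum.

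For the Borel conjecture of the largest class we get the following restriction.

\begin{corollary}
$\BC(\Estar)$ implies $\non(\Estar)=\omega_1<\lav_0$.
\end{corollary}
\begin{proof}
The equality is immediate. The inequality follows from Theorem \ref{Main}, as $\SM\subseteq\Estar$.
\end{proof}

A negative answer to the first part of the next question would thus refute $\BC(\Estar)$ in ZFC.

\begin{question}
Is $\non(\Estar)<\lav_0$ consistent? Can the lower bound in Theorem \ref{CMain} be strict?
\end{question}

\section{Transitive additivity and cofinality of $\E$}\label{SecTrans}
\begin{definition}
Let $\add^{*}_{t}(\E)$ be the least size of a family $\mathcal F\subseteq\E$ such that no set in $\E$ contains a translate of every member of $\mathcal F$. Let $\cof^{*}_{t}(\E)$ be the least size of a family $\mathcal F\subseteq\E$ such that every set in $\E$ has a translate inside a member of $\mathcal F$.
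\end{definition}

For $\Meager$ the corresponding numbers are $\bbb$ and $\ddd$, by a theorem of Pawlikowski \cite{Paw85}. For $\E$ the following was known.

\begin{theorem}(Cie\'slak; \cite[Theorem 4.13]{Cieslak})\label{CTrans}
\[
\add(\Meager)\leq\add^{*}_{t}(\E)\leq\bbb\quad\text{and}\quad\ddd\leq\cof^{*}_{t}(\E)\leq\cof(\Meager).
\]
\end{theorem}

We write $x=^\infty y$ if $x(n)=y(n)$ for infinitely many $n$. The idea of extracting an infinitely equal real from a null set that covers closed null sets comes from \cite{BS92} and \cite{Paw96}. Bessel's inequality allows us to do this regardless of translations.

\begin{lemma}\label{Bessel}
Let $F\in\Baire$ be positive. There are closed null sets $H_x\subseteq\Cantor$ for $x\in\PIF$, and points $y_N\in\PIF$ for $N\in\Null$, such that $x=^\infty y_N$ whenever $N$ contains a translate of $H_x$.
\end{lemma}
\begin{proof}
Define interval partitions $(L_n)_{n\in\omega}$ and $J_n=[r_n,r_{n+1})$ recursively by $r_0=0$,
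\[
|L_n|=(n+1)\,2^{r_n}4^{n+2},\qquad |J_n|=\prod_{i\in L_n}F(i).
\]
Identify $J_n$ with the set of restrictions to $L_n$ of members of $\PIF$, and let $j_n(x)\in J_n$ correspond to $x|_{L_n}$. Put
\[
H_x=\{z\in\Cantor:\forall n\ \ z(j_n(x))=0\}.
\]

Given $N\in\Null$, choose open sets $U_k\supseteq N$ with $\mu(U_k)<2^{-k-1}$. For $s\in2^{r_n}$ and $j\in J_n$ let
\[
a_k(s,j)=2^{r_n}\int_{U_k\cap[s]}(-1)^{z(j)}\,d\mu(z).
\]
By Bessel's inequality, $\sum_{j\in J_n}a_k(s,j)^2\leq1$. Hence the set
\[
B_n=\{j\in J_n:|a_k(s,j)|>2^{-n-2}\text{ for some }k\leq n\text{ and }s\in2^{r_n}\}
\]
has at most $|L_n|$ elements. Choose $y_N\in\PIF$ which, for every $n$, agrees with each member of $B_n$ at some point of $L_n$.

Suppose that $H_x+t\subseteq N$. It is enough to show that $j_n(x)\in B_n$ for infinitely many $n$. Assume instead that $j_n(x)\notin B_n$ for all $n\geq k$. Let
\[
C_n=\{z:\forall l<n\ \ z(j_l(x))=t(j_l(x))\},\qquad u_n=\mu(U_k\cap C_n)/\mu(C_n).
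\]
As $\mu(C_k)=2^{-k}$, we have $u_k<1/2$. Up to sign, $u_{n+1}-u_n$ is the average of $a_k(s,j_n(x))$ over those $s\in2^{r_n}$ with $[s]\subseteq C_n$. So $|u_{n+1}-u_n|\leq2^{-n-2}$ for $n\geq k$, and therefore $u_n<1$ for all $n\geq k$. But $\bigcap_nC_n=H_x+t\subseteq U_k$, so by compactness $C_n\subseteq U_k$ for large $n$. This is a contradiction.
\end{proof}

\begin{theorem}
$\add^{*}_{t}(\E)=\add(\Meager)$ and $\cof^{*}_{t}(\E)=\cof(\Meager)$.
\end{theorem}
\begin{proof}
We use the following facts from \cite{BJ}:
\begin{itemize}
\item[--] $\add(\Meager)=\min\{\bbb,\cov(\Meager)\}$ and $\cof(\Meager)=\max\{\ddd,\non(\Meager)\}$,
\item[--] $\cov(\Meager)$ is the least size of a set $X\subseteq\Baire$ for which no $y$ satisfies $x=^\infty y$ for all $x\in X$,
\item[--] $\non(\Meager)$ is the least size of a set $Y\subseteq\Baire$ such that every $x\in\Baire$ satisfies $x=^\infty y$ for some $y\in Y$.
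\end{itemize}
By Theorem \ref{CTrans} it suffices to prove that $\add^{*}_{t}(\E)\leq\cov(\Meager)$ and $\non(\Meager)\leq\cof^{*}_{t}(\E)$.

Let $X\subseteq\Baire$ have size less than $\add^{*}_{t}(\E)$. Then $|X|<\bbb$, so after finite modifications we may assume that $X\subseteq\PIF$ for some $F$. Some $E\in\E$ contains a translate of $H_x$ for every $x\in X$. By Lemma \ref{Bessel}, $x=^\infty y_E$ for all $x\in X$. This proves the first inequality.

Now let $\mathcal F$ witness $\cof^{*}_{t}(\E)$. For each $F$ in a dominating family of $\ddd$ positive functions, and each $E\in\mathcal F$, take the point $y_E\in\PIF$ from Lemma \ref{Bessel}. Every $x\in\Baire$ is infinitely often equal to one of these points. Hence $\non(\Meager)\leq\ddd\cdot\cof^{*}_{t}(\E)=\cof^{*}_{t}(\E)$.
\end{proof}

\end{document}
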